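\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\title{A classification of expansions of abelian categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\renewcommand{\mod}{\operatorname{mod}}
\renewcommand{\Im}{\operatorname{Im}}
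\newcommand{\lto}{\longrightarrow}
\def\la{\lambda}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\Hc{{\mathcal H}}
\def\Oc{{\mathcal O}}
\def\T{{\mathcal T}}
\def\Z{{\mathcal Z}}
\def\bbP{\mathbb P}
\def\bfD{\mathbf D}
\def\frm{\mathfrak m}

\begin{document}

\begin{abstract}
The expansions of an arbitrary abelian category are classified. Each
simple object gives rise to exactly one non-split expansion, and finite
composites of these correspond to weight functions. Both facts follow
from a classification of the fully faithful exact functors that have
exact left and right adjoints and satisfy one condition on $\Ext^2$.
As an application, the characterization of weighted projective lines
due to Chen and Krause is extended to arbitrary closed points and to
schemes of any dimension. For regular curves, the sequence of
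expansions can be replaced by a single functor.
\end{abstract}

\maketitle

\section{Introduction}

Expansions were introduced by Chen and Krause \cite{CK} as a
categorical way of raising the weight of a point on a weighted
projective line. In this paper we determine all expansions of any given
abelian category, and all their finite composites.

Let us call a fully faithful exact functor $i\colon\B\to\A$ a
\emph{perfect embedding} if it has an exact left adjoint $i_\la$ and an
exact right adjoint $i_\rho$. The kernels of these adjoints are the
perpendicular categories ${}^\perp\B$ and $\B^\perp$. An expansion is a
perfect embedding for which each of the two kernels consists of the
direct sums of one simple object, and $\Ext^2_\A$ vanishes on each of
them. A non-split expansion turns one simple object $\bar S$ of $\B$
into an object of length two.

The main theorem of \cite{CK} identifies the categories obtained from
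$\coh\bbP^1_k$ by finitely many non-split expansions with associated
division ring $k$. They are the categories of coherent sheaves on the
weighted projective lines of Geigle and Lenzing \cite{GL1987} with
rational exceptional points. The proof rests on an axiomatic
description of these categories \cite{CK2,L}. We show that neither the
base category nor the division rings need to be restricted. A
\emph{weight function} on $\B$ assigns a positive integer to each
isomorphism class of simple objects, with almost all values equal to
one.

\begin{Thm}\label{A}
Let $\B$ be any abelian category. For each weight function $p$ there is
a finite composite of non-split expansions $i\colon\B\to\B[p]$ such
that $iS$ has length $p(S)$ for every simple object $S$, and it is
unique up to equivalence. Every finite composite of non-split
expansions starting in $\B$ is of this form. Among the categories $\B$
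that are not themselves targets of non-split expansions, the pair
$(\B,p)$ is determined up to equivalence by the category $\B[p]$.
\end{Thm}

This is contained in Theorems~\ref{th:seq} and \ref{th:unique}. No
finiteness condition and no duality are required. The result comes from
a more general one, in which ${}^\perp\B$ can be an arbitrary abelian
category. A perfect embedding is a \emph{generalized expansion} if each
element of $\Ext^2_\A$ between objects of ${}^\perp\B$ is represented
by an exact sequence in ${}^\perp\B$. A \emph{center} for $\B$ is an
exact functor $\Phi\colon\C\to\B$ between abelian categories such that
each subobject of an object $\Phi C$ comes from a subobject of $C$
having no non-zero quotient in $\Ker\Phi$.

\begin{Thm}\label{B}
Restricting $i_\rho$ to ${}^\perp\B$ gives a bijection between the
equivalence classes of generalized expansions $i\colon\B\to\A$ and the
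equivalence classes of centers for $\B$.
\end{Thm}

See Theorem~\ref{th:main}. The condition on $\Ext^2$ is exactly what is
needed: every perfect embedding contains the generalized expansion with
the same center, and the two agree if and only if the condition holds.
We do not classify the perfect embeddings that violate it;
Example~\ref{ex:E3} shows that centers do not suffice for this.

For a scheme $X$, a weight function on $\coh X$ is a function on the
closed points. It determines a sheaf of matrix algebras on $X$, whose
coherent modules form a category $\coh(X,p)$. On $\bbP^1_k$ this gives
the weighted projective lines, now with arbitrary closed points as
exceptional points.

\begin{Thm}\label{C}
Let $X$ be a quasi-projective scheme over a field. The categories
obtained from $\coh X$ by finitely many non-split expansions are, up to
equivalence, the categories $\coh(X,p)$. If $X$ is a connected regular
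curve, then these are also precisely the connected noetherian
hereditary abelian categories $\A$ that admit a perfect embedding
$\coh X\to\A$ with $K_0(\A)/K_0(\coh X)$ of finite rank.
\end{Thm}

This combines Theorems~\ref{th:scheme} and \ref{th:curve}. The first
assertion contains the theorem of Chen and Krause and gives a new proof
of it. The second is a strengthening already for $X=\bbP^1_k$, because
neither the intermediate categories nor any simple objects are part of
the hypothesis. None of its four conditions on $\A$ can be omitted.

Several constructions for inserting weights are known. Lenzing's
$p$-cycles \cite{Le1998}, and their generalization by Lerner and
Oppermann \cite{LO}, start from an exact endofunctor together with a
natural transformation relating it to the identity. No such functor is
assumed here. Reduction of weights goes back to \cite{GL1991}, and
Kussin \cite{Ku} treats reduction and insertion for noncommutative
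regular projective curves. The description of weighted curves by orders
is found in \cite{CI,RvB}, and Iyama and Lerner \cite{IL} extended it
to Geigle--Lenzing projective spaces. In ring theory, a simple module
is split into two by Robson's idealizers \cite{Ro}. Our construction is
a Happel--Reiten--Smal{\o} tilt \cite{HRS} of a comma category. It is
modeled on the known fact that the one-point extension of a canonical
algebra by a simple regular module from an exceptional tube is derived
equivalent to a canonical algebra with one weight increased; see
\cite{LP}. The d\'evissage in the uniqueness proof is of the kind used
in \cite{CHZ}.

Section~\ref{se:prelim} contains the background material. Generalized
expansions are classified in Section~\ref{se:class}, and composites of
expansions in Section~\ref{se:seq}. We turn to coherent sheaves in
Section~\ref{se:appl}.

\section{Preliminaries}\label{se:prelim}

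All categories are essentially small, and subcategories are full and
closed under isomorphisms. The statements and proofs remain valid when
all categories and functors are required to be linear over a fixed
commutative ring.

\subsection{Hearts and extensions}\label{ss:hearts}

Let $\Hc$ be the heart of a bounded $t$-structure on a triangulated
category $\D$. There are canonical maps
$\theta^n\colon\Ext^n_\Hc(X,Y)\to\Hom_\D(X,Y[n])$, which are compatible
with $t$-exact functors. They are bijective for $n\le1$. If
$\theta^{n-1}$ is bijective for all $X,Y$, then $\theta^n$ is injective
for all $X,Y$; see \cite[Rem.~3.1.17]{BBD} and \cite[\S2]{CHZ}.

A Serre subcategory $\C$ of an abelian category $\A$ is the heart of a
bounded $t$-structure on the category of objects of $\bfD^b(\A)$ with
cohomology in $\C$. So these facts apply to the maps
\[e^n\colon\Ext^n_\C(C,C')\lto\Ext^n_\A(C,C').\]
In particular, $e^0$ and $e^1$ are bijective and $e^2$ is injective.

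Let $(\T,\F)$ be a torsion pair in an abelian category $\G$. The
objects $X$ of $\bfD^b(\G)$ that fit into an exact triangle
$F[1]\to X\to T\to$ with $F\in\F$ and $T\in\T$ form the heart of a
bounded $t$-structure \cite[I.2]{HRS}. This heart is the \emph{tilt} of
$\G$.

An exact functor between abelian categories extends termwise to the
bounded derived categories, and we keep its name. Units and counits
extend as well. Thus an adjoint pair of exact functors remains adjoint,
and a fully faithful member of such a pair remains fully faithful.

\subsection{Perfect embeddings}

For a class $\B$ of objects in $\A$, let ${}^\perp\B$ consist of the
objects $A$ with $\Hom_\A(A,B)=0=\Ext^1_\A(A,B)$ for all $B\in\B$, and
define $\B^\perp$ dually. Two functors $i\colon\B\to\A$ and
$i'\colon\B\to\A'$ are \emph{equivalent} if $Ei\cong i'$ for some
equivalence $E\colon\A\to\A'$.

Let $i\colon\B\to\A$ be a perfect embedding. We often view $\B$ as a
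subcategory of $\A$. Then ${}^\perp\B=\Ker i_\la$ and
$\B^\perp=\Ker i_\rho$ are Serre subcategories, and $i_\la$ and
$i_\rho$ identify the respective quotient categories with $\B$; see
\cite[Chap.~III]{G} or \cite[Lemma~2.2.1]{CK}. Adjunction gives
\[\Ext^n_\A(A,iB)\cong\Ext^n_\B(i_\la A,B)\quad\text{and}\quad
\Ext^n_\A(iB,A)\cong\Ext^n_\B(B,i_\rho A)\]
for all $n$. The unit of an object $A$ fits into an exact sequence
\begin{equation}\label{eq:unit}
0\lto A'\lto A\lto ii_\la A\lto A''\lto0
\end{equation}
with $A',A''\in{}^\perp\B$, and $A'$ is the largest subobject of $A$ in
${}^\perp\B$. We write $\bar A$ for the image of the unit.

\begin{lem}\label{le:K0}
Let $i\colon\B\to\A$ be a perfect embedding and $\C={}^\perp\B$. Then
$K_0(\A)\cong K_0(\B)\oplus K_0(\C)$. If $\B$ and $\C$ are noetherian,
then so is $\A$.
\end{lem}
\begin{proof}
The assignment $[A]\mapsto([i_\la A],[A']-[A''])$ is additive by the
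snake lemma. It is inverse to the map induced by the two inclusions.
Given an ascending chain of subobjects $A_m\subseteq A$, choose $n$
such that $i_\la A_m=i_\la A_n$ for $m\ge n$. Then the objects
$A_m/A_n$ form a chain in the noetherian object $(A/A_n)'$.
\end{proof}

\subsection{Expansions}\label{ss:exp}

A perfect embedding is an \emph{expansion} if each of ${}^\perp\B$ and
$\B^\perp$ is equivalent to $\mod\Delta$ for a division ring $\Delta$,
and $\Ext^2_\A$ vanishes between any two objects of ${}^\perp\B$ and
between any two objects of $\B^\perp$. Then ${}^\perp\B=\add S_\la$ and
$\B^\perp=\add S_\rho$ for simple objects $S_\la$ and $S_\rho$. The
expansion is \emph{non-split} if $S_\la\not\cong S_\rho$.

A simple object $S$ is \emph{localizable} if $\Ext^1_\A(S,S)=0$,
$\Ext^2_\A(S,-)=0$, and all $\Hom_\A(S,A)$ and $\Ext^1_\A(S,A)$ are
finite dimensional over $\End_\A(S)$. The dual notion is
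\emph{colocalizable}. We use the following results from
\cite[3.2.2, 3.2.5, 3.4.1, 3.7.1]{CK}.
\begin{enumerate}
\item[(F1)] For an expansion, $S_\la$ is localizable, $S_\rho$ is
colocalizable, and $S_\la^\perp=\B={}^\perp S_\rho$. Conversely, any
such pair of objects with $S_\la^\perp={}^\perp S_\rho$ gives an
expansion $S_\la^\perp\to\A$.
\item[(F2)] For a non-split expansion,
$\bar S=i_\la S_\rho\cong i_\rho S_\la$ is simple, and there is an
exact sequence $0\to S_\rho\to i\bar S\to S_\la\to0$. The adjoints
identify the endomorphism rings of $S_\la$ and $S_\rho$ with that of
$\bar S$, which is the \emph{associated division ring}. Up to
isomorphism, $i$ maps the simple objects other than $\bar S$
bijectively to the simple objects other than $S_\la$ and $S_\rho$.
\item[(F3)] For a non-split expansion and a simple object $T$ of $\A$,
we have $\Ext^1_\A(S_\la,T)\ne0$ if and only if $T\cong S_\rho$, and
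$\Ext^1_\A(T,S_\rho)\ne0$ if and only if $T\cong S_\la$.
\end{enumerate}
In the situation of (F2) we speak of an expansion \emph{at} $\bar S$.

\section{Generalized expansions and their centers}\label{se:class}

In this section we attach a center to each perfect embedding and a
generalized expansion to each center. Then we compare the two
procedures.

\subsection{Centers}

Let $\Phi\colon\C\to\B$ be an exact functor between abelian categories.
An object of $\C$ is called \emph{tight} if it has no non-zero quotient
in $\Ker\Phi$. Tight objects are closed under quotients and finite
direct sums. A morphism $\phi$ starting in a tight object is zero if
$\Phi\phi=0$. A morphism $\phi$ ending in a tight object is an
epimorphism if $\Phi\phi$ is one.

\begin{defn}
The pair $(\C,\Phi)$ is a \emph{center} for $\B$ if for each $C\in\C$,
every subobject of $\Phi C$ equals $\Phi C'$ for some tight subobject
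$C'\subseteq C$. Centers $(\C,\Phi)$ and $(\C',\Phi')$ are
\emph{equivalent} if $\Phi'E\cong\Phi$ for some equivalence
$E\colon\C\to\C'$.

A perfect embedding $\B\to\A$ is a \emph{generalized expansion} if the
maps $e^2$ for the Serre subcategory ${}^\perp\B\subseteq\A$ are
surjective.
\end{defn}

Clearly, every expansion is a generalized expansion.

\begin{lem}\label{le:center}
Let $i\colon\B\to\A$ be a perfect embedding, $\C={}^\perp\B$, and
$\Phi=i_\rho|_\C$. Then $(\C,\Phi)$ is a center for $\B$. An object $C$
of $\C$ is tight if and only if it is a quotient of some $iB$, if and
only if the counit $i\Phi C\to C$ is an epimorphism.
\end{lem}
\begin{proof}
The cokernel of the counit lies in $\Ker\Phi$, and there are no
non-zero morphisms from $iB$ to an object of $\Ker\Phi$. This gives the
second assertion. For $U\subseteq\Phi C$, the image $C'$ of
$iU\to i\Phi C\to C$ is therefore tight. We have $\Phi C'=U$ since
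$i_\rho$ is exact.
\end{proof}

We call $(\C,\Phi)$ \emph{the center of} $i$. Note that
$\Ker\Phi={}^\perp\B\cap\B^\perp$.

A non-empty subcategory of $\B$ is \emph{topologizing} if it is closed
under subobjects, quotients and finite direct sums. Its inclusion is a
center in which all objects are tight. The converse also holds.

\begin{lem}\label{le:faithful}
A center with $\Ker\Phi=0$ is equivalent to the inclusion of a unique
topologizing subcategory of $\B$.
\end{lem}
\begin{proof}
The functor $\Phi$ is faithful and reflects isomorphisms. The graph of
a morphism $\alpha\colon\Phi C\to\Phi C'$ equals $\Phi Z$ for some
$Z\subseteq C\oplus C'$. The projection $Z\to C$ is then invertible, so
$\alpha$ lies in the image of $\Phi$. Thus $\Phi$ is fully faithful.
Its essential image is closed under subobjects by the definition of a
center, and hence under quotients by exactness.
\end{proof}

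\subsection{The construction}

Fix a center $(\C,\Phi)$ for $\B$. Let $\G$ be the abelian category of
triples $(B,C,f)$ with $B\in\B$, $C\in\C$ and $f\colon B\to\Phi C$, and
set $\D=\bfD^b(\G)$. Consider the exact functors
\begin{gather*}
u(B,C,f)=B,\qquad v(B,C,f)=C,\\
sB=(B,0,0),\qquad tC=(0,C,0),\qquad rC=(\Phi C,C,\id).
\end{gather*}
The pairs $(u,s)$, $(t,v)$ and $(v,r)$ are adjoint, and $s,t,r$ are
fully faithful. Each object $X$ of $\G$ fits into a natural exact
sequence
\begin{equation}\label{eq:comma}
0\lto tvX\lto X\lto suX\lto0.
\end{equation}

Let $\T$ consist of the triples $(B,C,f)$ with $f$ an epimorphism and
$C$ tight, and let $\F$ consist of the objects $tC$. Then $(\T,\F)$ is
a torsion pair. Indeed, a morphism $(B,C,f)\to tC'$ is a morphism
$\phi\colon C\to C'$ with $(\Phi\phi)f=0$, and this forces $\phi=0$
when the triple lies in $\T$. Given any triple $(B,C,f)$, choose a
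tight subobject $C'\subseteq C$ with $\Phi C'=\Im f$. Then $(B,C',f)$
is a subobject in $\T$ with quotient $t(C/C')$.

Let $\A(\Phi)\subseteq\D$ be the tilt of $\G$ with respect to
$(\T,\F)$. It contains the objects $sB$ and $jC=tC[1]$, and we obtain
fully faithful exact functors
\[s\colon\B\lto\A(\Phi)\quad\text{and}\quad j\colon\C\lto\A(\Phi).\]

\begin{prop}\label{pr:construct}
The functor $s\colon\B\to\A(\Phi)$ is a generalized expansion, and $j$
gives an equivalence between $(\C,\Phi)$ and its center.
\end{prop}
\begin{proof}
The functor $u\colon\D\to\bfD^b(\B)$ annihilates $jC$ and sends $\T$
into $\B$. So it restricts to an exact functor $\A(\Phi)\to\B$, which
is left adjoint to $s$. A triple $(0,C,f)$ in $\T$ has $\Phi C=0$ with
$C$ tight, so it is zero. Thus the kernel of the left adjoint is the
essential image of $j$.

For a complex $X=(B^\bullet,C^\bullet,f)$ over $\G$, set
$\kappa X=\Cone(f)[-1]$. This defines an exact functor
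$\kappa\colon\D\to\bfD^b(\B)$. Let $N$ be the cone of the unit
$X\to rvX$, shifted by $[-1]$. Then $uN=\kappa X$ and $vN$ is acyclic,
so $N\to s\kappa X$ is a quasi-isomorphism by \eqref{eq:comma}. We
obtain an exact triangle
\[s\kappa X\lto X\lto rvX\lto\]
whose first morphism is natural in $X$. Since $vs=0$, there are no
non-zero morphisms $sY\to rZ$ in $\D$. It follows that $\kappa$ is
right adjoint to $s\colon\bfD^b(\B)\to\D$. We have
$\kappa jC\cong\Phi C$ naturally in $C$, and
$\kappa(B,C,f)\cong\Ker f$ for a triple in $\T$. Thus $\kappa$
restricts to an exact right adjoint $\A(\Phi)\to\B$, and
$\kappa j\cong\Phi$.

Finally, $t$ is fully faithful on $\bfD^b(\C)$. So the composite
\[\Ext^2_\C(C,C')\lto\Ext^2_{\A(\Phi)}(jC,jC')
\xrightarrow{\ \theta^2\ }\Hom_\D(jC,jC'[2])\]
is bijective. The second map is injective, and therefore the first is
surjective.
\end{proof}

\subsection{The comparison functor}

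Now let $i\colon\B\to\A$ be a perfect embedding with center
$(\C,\Phi)$. A triple $(B,C,f)$ determines by adjunction a complex
$iB\to C$ over $\A$, which we place in degrees $0$ and $1$. Passing to
total complexes gives an exact functor
\[W\colon\D\lto\bfD^b(\A)\]
such that $Ws\cong i$, and $Wj$ is isomorphic to the functor induced by
the inclusion $\C\to\A$. For a triple in $\T$, the morphism $iB\to C$
is an epimorphism, because its cokernel is a quotient of $C$ in
$\Ker\Phi$. Thus $W$ restricts to an exact functor
$W_0\colon\A(\Phi)\to\A$.

\begin{prop}\label{pr:compare}
Let $i\colon\B\to\A$ be a perfect embedding.
\begin{enumerate}
\item The functor $W_0$ is fully faithful. Its essential image contains
all subobjects of the objects $iB$.
\item The functor $W_0$ is an equivalence if and only if $i$ is a
generalized expansion.
\item In that case $W$ is an equivalence, and
$\bfD^b(\C)\to\bfD^b(\A)$ is fully faithful.
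\end{enumerate}
\end{prop}
\begin{proof}
For $X,Y\in\D$ consider the maps
\[w^n(X,Y)\colon\Hom_\D(X,Y[n])\lto\Hom_{\bfD^b(\A)}(WX,WY[n]).\]
We begin with three observations.

(a) \emph{All maps $w^n(X,sB)$ are bijective.} The objects $sB'$ and
$tC$ generate $\D$ by \eqref{eq:comma}. For $X=sB'$ the claim holds
since $s$ and $i$ are fully faithful on derived categories. For $X=tC$
both sides vanish, since $utC=0$ and $i_\la C=0$.

(b) \emph{All maps $w^n(sB,Y)$ are bijective.} The objects $sB'$ and
$rC$ also generate $\D$, by \eqref{eq:comma} applied to $rC$. The case
$Y=sB'$ is part of (a). For $Y=rC$ both sides vanish, since $vsB=0$ and
$i_\rho$ makes the complex $i\Phi C\to C$ acyclic.

(c) \emph{The map $w^n(jC,jC')$ identifies with $e^n$}, since $t$ is
fully faithful on $\bfD^b(\C)$. Here both sides vanish for $n<0$.

(1) Call $(X,Y)$ \emph{good} if $w^n(X,Y)$ is bijective for $n\le0$ and
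injective for $n=1$. By the five lemma, this property is closed under
extensions in each variable. Every object of $\A(\Phi)$ is an iterated
extension in $\D$ of objects of the form $jC$, $jC[-1]$ and $sB$. All
pairs of such objects are good by (a)--(c), because $e^n$ is bijective
for $n\le1$ and injective for $n=2$. Thus $W_0$ is fully faithful.

For $A\in\A$, consider the sequence \eqref{eq:unit}. Let
$f\colon i_\la A\to\Phi A''$ be adjoint to the epimorphism
$ii_\la A\to A''$. Then $f$ is an epimorphism, and $A''$ is tight by
Lemma~\ref{le:center}. So $T=(i_\la A,A'',f)$ belongs to $\T$, and
$WT\cong\bar A$. If $A$ is a subobject of some $iB$, then $A'=0$ and
$A\cong WT$.

(2) If $W_0$ is an equivalence, then $i$ is a generalized expansion by
Proposition~\ref{pr:construct}. Conversely, suppose that $e^2$ is
surjective. Take $A$ and $T$ as above and set $B=i_\la A$. The triangle
$jA''[-1]\to T\to sB\to$ gives an exact sequence
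\begin{multline*}
\Hom_\D(sB,jA'[1])\lto\Hom_\D(T,jA'[1])\\
\lto\Hom_\D(jA'',jA'[2])\lto\Hom_\D(sB,jA'[2]).
\end{multline*}
The functor $W$ is bijective on the outer terms by (b), and surjective
on the third by (c). Thus $w^1(T,jA')$ is surjective. Lift the class of
$0\to A'\to A\to\bar A\to0$ to a morphism $T\to jA'[1]$ and complete it
to an exact triangle $jA'\to X\to T\to$. Then $X\in\A(\Phi)$ and
$WX\cong A$.

(3) Since $W_0$ is an equivalence, $w^1$ is bijective on objects of
$\A(\Phi)$. Each higher extension in $\A$ is a product of extensions of
degree one. So all $w^n$ are surjective on objects of $\A(\Phi)$. By
(c) all $e^n$ are surjective, and hence bijective by induction, using
\S\ref{ss:hearts}. Thus $\bfD^b(\C)\to\bfD^b(\A)$ is fully faithful.
Now (a)--(c) show that $W$ is fully faithful on a class of generators,
and hence on $\D$. Its essential image contains $\A$, so $W$ is an
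equivalence.
\end{proof}

\begin{cor}\label{co:subquot}
A perfect embedding $i\colon\B\to\A$ is a generalized expansion if each
object of $\A$ is a subquotient of some $iB$.
\end{cor}
\begin{proof}
Each object of $\A$ is then the cokernel of a morphism between
subobjects of some $iB$. So it lies in the essential image of the fully
faithful exact functor $W_0$.
\end{proof}

\subsection{The classification}

We can now prove Theorem~\ref{B} and specialize it to expansions.

\begin{thm}\label{th:main}
Let $\B$ be an abelian category.
\begin{enumerate}
\item Taking centers gives a bijection from the equivalence classes of
generalized expansions of $\B$ to the equivalence classes of centers
for $\B$. Its inverse sends $(\C,\Phi)$ to $\B\to\A(\Phi)$.
\item The generalized expansions with ${}^\perp\B\cap\B^\perp=0$
correspond to the topologizing subcategories of $\B$.
\item The non-split expansions correspond to the subcategories $\add S$
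with $S$ simple. Thus there is, up to equivalence, exactly one
non-split expansion at each simple object of $\B$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (1) follows from Propositions~\ref{pr:construct} and
\ref{pr:compare}, and (2) then follows from Lemma~\ref{le:faithful}.

(3) By (F2), the center of a non-split expansion at $S$ is equivalent
to the inclusion of $\add S$. Conversely, let $S$ be simple, and let
$i\colon\B\to\A$ be the generalized expansion with center $\add S$.
Then ${}^\perp\B=\add S_\la$ is equivalent to $\mod\End_\B(S)$, where
$i_\rho S_\la\cong S$. Also $\Ext^2_\A(S_\la,S_\la)=0$, since $e^2$ is
surjective.

It remains to check the two conditions on $\B^\perp$. We have
${}^\perp\B\cap\B^\perp=0$. So the duals of Lemmas~\ref{le:center} and
\ref{le:faithful} show that $i_\la$ identifies $\B^\perp$ with a
topologizing subcategory of $\B$. For $D\in\B^\perp$, the subobject
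$D'$ in \eqref{eq:unit} is zero. Applying $i_\rho$ gives
$i_\la D\cong i_\rho D''\in\add S$. On the other hand, the counit of
$S_\la$ yields an exact sequence
\[0\lto S_\rho\lto iS\lto S_\la\lto0\]
with $S_\rho\in\B^\perp$ and $i_\la S_\rho\cong S$. Thus
$\B^\perp=\add S_\rho$ is equivalent to $\add S$. All groups
$\Ext^n_\A(iS,S_\rho)$ and $\Ext^n_\A(S_\la,iS)$ vanish, and therefore
\[\Ext^2_\A(S_\rho,S_\rho)\cong\Ext^3_\A(S_\la,S_\rho)
\cong\Ext^2_\A(S_\la,S_\la)=0.\]
So $i$ is a non-split expansion at $S$.
\end{proof}

The next example shows that an arbitrary perfect embedding is not
determined by its center, even when both perpendicular categories are
equivalent to $\mod k$.

\begin{exm}\label{ex:E3}
Let $\A$ be the category of finite dimensional representations of the
quiver $a\rightleftarrows b$ over a field $k$, with all paths of length
two acting as zero. The projective cover $P$ of $S_a$ is the injective
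hull of $S_b$, and $\End_\A(P)=k$. So $V\mapsto V\otimes_kP$ is a
perfect embedding of $\B=\mod k$, with ${}^\perp\B=\add S_a$ and
$\B^\perp=\add S_b$. Its center is the identity of $\mod k$. But
$\Ext^2_\A(S_a,S_a)\ne0$, so this is not a generalized expansion. The
expansion with the same center is the category of representations of
$a\to b$.
\end{exm}

\section{Composites of expansions}\label{se:seq}

In this section we classify the finite composites of non-split
expansions and characterize them without reference to a factorization.
An equivalence counts as the empty composite.

\subsection{Weight functions}

Let $\Z\subseteq\B$ be a topologizing subcategory. Denote by $\Z^{[n]}$
the abelian category of sequences $Z_1\to\cdots\to Z_n$ in $\Z$, with
$\Z^{[0]}=0$. We equip it with the functor to $\B$ that takes the first
term. The tight objects are the sequences of epimorphisms. This is a
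center, since the images of any $U\subseteq Z_1$ form a tight
subobject.

For a weight function $p$ on $\B$, set
\[\C_p=\coprod_S(\add S)^{[p(S)-1]},\]
where $S$ runs through the isomorphism classes of simple objects. Let
$\Phi_p\colon\C_p\to\B$ be the direct sum of the first terms. This is
again a center, because a subobject of a semisimple object is the sum
of its isotypic components. We define
\[\B[p]=\A(\Phi_p).\]
For $1\le a<p(S)$, let $I_{S,a}$ be the sequence
$S\to\cdots\to S\to0\to\cdots\to0$ with $a$ copies of $S$ joined by
identities. These are the indecomposable injective objects of $\C_p$.
We set $I_{S,0}=0$.

\begin{lem}\label{le:length}
The functor $i\colon\B\to\B[p]$ sends each simple object $S$ to an
object of length $p(S)$.
\end{lem}
\begin{proof}
The object $I=I_{S,p(S)-1}$ has length $p(S)-1$ and is a quotient of
$iS$. Let $D$ be the kernel of $iS\to I$. Then $i_\la D\cong S$, so
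$D\ne0$. A non-zero subobject $U\subseteq D$ does not lie in
${}^\perp\B$, so $i_\la U\cong S$ and $iS/U\in{}^\perp\B=\C_p$. The
object $iS/U$ is tight and its first term is a quotient of $S$. Hence
its length is at most $p(S)-1$. Thus $U=D$, and $D$ is simple.
\end{proof}

\begin{lem}\label{le:factors}
Let $i\colon\B\to\A$ be a finite composite of non-split expansions.
Then $iS$ has finite length for each simple $S\in\B$. Each simple
object $T$ of $\A$ is a composition factor of $iS$ for exactly one $S$;
it has multiplicity one, and $\End_\A(T)\cong\End_\B(S)$. A further
non-split expansion at $T$ raises the length of this $iS$ by one and
leaves the other lengths unchanged.
\end{lem}
\begin{proof}
Use (F2) and induction on the number of expansions.
\end{proof}

\subsection{Centers of projective dimension at most one}

We first translate a homological condition on an embedding into a
condition on its center.

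\begin{lem}\label{le:pd}
For a generalized expansion $i\colon\B\to\A$ with center $(\C,\Phi)$,
the following are equivalent:
\begin{enumerate}
\item $\Ext^2_\A(C,-)=0$ for all $C\in\C$.
\item The category $\C$ is hereditary, and its tight objects are
injective in $\C$.
\end{enumerate}
In that case $\Ext^2_\B(i_\la A,-)=0$ implies $\Ext^2_\A(A,-)=0$. In
particular, $\A$ is hereditary if $\B$ is.
\end{lem}
\begin{proof}
(1) $\Rightarrow$ (2): The category $\C$ is hereditary since $e^2$ is
injective. A tight object $X$ fits into an exact sequence
$0\to D\to i\Phi X\to X\to0$. So
$\Ext^1_\C(C,X)\cong\Ext^2_\A(C,D)=0$.

(2) $\Rightarrow$ (1): We use \eqref{eq:unit}. We have
$\Ext^2_\A(C,A')=0$ since $e^2$ is surjective, and
$\Ext^2_\A(C,\bar A)\cong\Ext^1_\C(C,A'')=0$ since $A''$ is tight.

For the last assertion, note that
$\Ext^2_\A(ii_\la A,-)\cong\Ext^2_\B(i_\la A,i_\rho-)=0$. Since
$\Ext^3_\A(A'',-)=0$, we get $\Ext^2_\A(\bar A,-)=0$. Also
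$\Ext^2_\A(A',-)=0$.
\end{proof}

Under mild finiteness conditions, such centers can be listed.

\begin{prop}\label{pr:structure}
Let $(\C,\Phi)$ be a center for $\B$. Suppose that $\C$ is noetherian
and hereditary, that its tight objects are injective, and that
$K_0(\C)$ has finite rank. Then there is a decomposition
$\C=\C'\amalg\C''$ such that $\Phi$ vanishes on $\C''$ and $(\C',\Phi)$
is equivalent to $(\C_p,\Phi_p)$ for some weight function $p$.
\end{prop}
\begin{proof}
\emph{Step 1. The decomposition.} Let $\C'$ consist of the subobjects
of tight objects. Let $\C''$ consist of the objects without non-zero
morphisms to tight objects. Tight objects are injective and closed
under quotients and finite direct sums, so $\C'$ and $\C''$ are Serre
subcategories. Their intersection is zero, so there are no non-zero
morphisms between them. Each $Y\in\C'$ has an injective resolution
$0\to Y\to X\to X/Y\to0$ by tight objects. Hence $\Ext^1_\C(C,Y)=0$ for
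$C\in\C''$.

We claim that an object $C$ without non-zero subobjects in $\C'$
belongs to $\C''$. Let $\phi\colon C\to X$ be a morphism with $X$
tight, and let $U$ be its image. Since $\C$ is hereditary, the map
$\Ext^1_\C(X/U,C)\to\Ext^1_\C(X/U,U)$ is surjective. So there are an
object $\tilde C\supseteq C$ and an epimorphism
$\tilde\phi\colon\tilde C\to X$ extending $\phi$, such that
$\tilde\phi^{-1}(U)=C$. Choose a tight subobject $Z\subseteq\tilde C$
with $\Phi Z=\Phi\tilde C$. Then $Z\to X$ is an epimorphism, since it
becomes one under $\Phi$. Thus $Z\cap C$ maps onto $U$. But $Z\cap C$
lies in $\C'$, so it is zero, and $U=0$.

Any object $C$ has a maximal subobject in $\C'$. The quotient lies in
$\C''$ by the claim, and the extension splits. Thus
$\C=\C'\amalg\C''$. For $C\in\C''$, a tight subobject $Z\subseteq C$
with $\Phi Z=\Phi C$ lies in $\C'\cap\C''$, and so $\Phi C=0$.

\emph{Step 2. Indecomposable tight objects.} Each tight object is a
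finite direct sum of indecomposable ones, since $\C$ is noetherian. Let
$X$ and $Y$ be indecomposable and tight. A tight subobject of $X$ is a
direct summand, so $\Phi X$ is simple. If $\phi\colon X\to Y$ is
non-zero, then $\Phi\phi$ is non-zero, hence invertible, and $\phi$ is
an epimorphism. In particular, each non-zero endomorphism of the
noetherian object $X$ is invertible.

Let $\alpha\colon\Phi X\to\Phi Y$ be an isomorphism. Its graph equals
$\Phi Z$ for some tight subobject $Z\subseteq X\oplus Y$, and $Z$ is
indecomposable since $\Phi Z$ is simple. The projections
$\pi_X\colon Z\to X$ and $\pi_Y\colon Z\to Y$ are epimorphisms. As $Z$
is injective, we have $\id_Z=\beta\pi_X+\gamma\pi_Y$ for suitable
$\beta$ and $\gamma$. One of the two summands is non-zero and hence
invertible. So $\pi_X$ or $\pi_Y$ is invertible, and therefore $\alpha$
or $\alpha^{-1}$ lies in the image of $\Phi$.

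Taking $X=Y$, we see that $\Phi$ identifies $\End_\C(X)$ with
$\End_\B(\Phi X)$. Write $X\ge Y$ if $\Hom_\C(X,Y)\ne0$. This is a
partial order on the isomorphism classes of indecomposable tight
objects, and $X,Y$ are comparable if and only if $\Phi X\cong\Phi Y$.
For $X\ge Y$ the map $\Hom_\C(X,Y)\to\Hom_\B(\Phi X,\Phi Y)$ is
bijective, since it is an injective $\End_\C(Y)$-linear map with
one-dimensional target.

\emph{Step 3. Finiteness.} For an indecomposable tight object $Y$, let
$d_Y(C)$ be the dimension of $\Hom_\C(C,Y)$ over $\End_\C(Y)$. It is
finite by the first two steps, and it defines a linear form on
$K_0(\C)$. For an indecomposable tight object $X$ we have $d_Y(X)=1$ if
$X\ge Y$, and $d_Y(X)=0$ otherwise. So the classes $[X]$ are linearly
independent, and there are only finitely many of them.

Let $p(S)-1$ be the number of those with $\Phi X\cong S$. They form a
chain $X_{S,1}<X_{S,2}<\cdots$, and we fix isomorphisms
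$\Phi X_{S,a}\cong S$. Then $\Phi$ identifies
$\Hom_\C(X_{S,a},X_{S,b})$ with $\End_\B(S)$ for $a\ge b$, and all
other morphism spaces between these objects vanish. The objects
$I_{S,a}$ of $\C_p$ admit the same description. Now $\C'$ has enough
injective objects, and these are the tight objects. So we have an
equivalence between the injective objects of $\C'$ and those of $\C_p$
that commutes with the functors to $\B$. Using injective
copresentations, it extends to an equivalence of centers.
\end{proof}

\subsection{The classification of composites}

The following result contains the first two assertions of
Theorem~\ref{A}.

\begin{thm}\label{th:seq}
For a functor $i\colon\B\to\A$ between abelian categories, the
following are equivalent:
\begin{enumerate}
\item The functor $i$ is isomorphic to a finite composite of non-split
expansions.
\item The functor $i$ is a perfect embedding, and $\C={}^\perp\B$ has
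these properties: it is noetherian, $K_0(\C)$ has finite rank,
$\Ext^2_\A(C,-)=0$ for all $C\in\C$, and $\C$ contains no non-zero
direct factor of $\A$.
\item The functor $i$ is equivalent to $\B\to\B[p]$ for some weight
function $p$.
\end{enumerate}
In that case $p(S)$ is the length of $iS$. Every factorization as in
\textup{(1)} has $\sum_S(p(S)-1)$ steps, and each $S$ contributes
$p(S)-1$ steps with associated division ring $\End_\B(S)$.
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): Perfect embeddings are closed under composition.
We show by induction that the objects of $\C$ have finite length and
projective dimension at most one in $\A$, and that $\C$ has only
finitely many simple objects. Write $i=hg$, where $h$ is a non-split
expansion and the assertion is known for $g$. For $C\in\C$, the object
$h_\la C$ lies in $\Ker g_\la$. The sequence \eqref{eq:unit} for $h$
and (F2) show that $C$ has finite length. Its composition factors are
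among the simple object of $\Ker h_\la$ and the factors of the objects
$hT$ with $T$ simple in $\Ker g_\la$. Moreover, $\Ext^2_\A(C,-)=0$ by
(F1) and Lemma~\ref{le:pd}, applied to $h$.

Suppose that $\A=\A_1\amalg\A_2$ with $\A_2\subseteq\C$. Then all
objects $iB$ lie in $\A_1$. By Lemma~\ref{le:factors}, so do all simple
objects of $\A$. The objects of $\A_2$ have finite length, so
$\A_2=0$.

(2) $\Rightarrow$ (3): The functor $i$ is a generalized expansion. By
Lemma~\ref{le:pd} and Proposition~\ref{pr:structure}, its center is
equivalent to $\C_p\amalg\C''$, with $\Phi$ vanishing on $\C''$. The
category $\G$ and its torsion pair decompose accordingly. So
Theorem~\ref{th:main} gives $\A\simeq\B[p]\amalg\C''$, compatibly with
the functors from $\B$. The hypothesis implies $\C''=0$.

(3) $\Rightarrow$ (1): Expansions at all simple objects exist by
Theorem~\ref{th:main}. So Lemma~\ref{le:factors} allows us to build a
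finite composite of non-split expansions that sends each $S$ to an
object of length $p(S)$. By the implications already shown, this
composite is equivalent to $\B\to\B[q]$ for some $q$, and $q=p$ by
Lemma~\ref{le:length}.

The last assertions follow from Lemmas~\ref{le:length} and
\ref{le:factors}.
\end{proof}

\begin{cor}\label{co:hered}
Let $\B\ne0$ be connected, noetherian and hereditary. A perfect
embedding $\B\to\A$ is a finite composite of non-split expansions if
and only if $\A$ is connected, noetherian and hereditary, and
$K_0(\A)/K_0(\B)$ has finite rank.
\end{cor}
\begin{proof}
These conditions imply condition (2) of Theorem~\ref{th:seq}, using
Lemma~\ref{le:K0}. Conversely, suppose that (2) holds. By
Lemmas~\ref{le:K0} and \ref{le:pd}, only connectedness remains to be
shown. If $\A=\A_1\amalg\A_2$, then the connected category $\B$ lies in
one factor. The other factor lies in ${}^\perp\B$, so it is zero.
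\end{proof}

\subsection{Uniqueness of the base category}

Call an abelian category \emph{reduced} if it is not the target of a
non-split expansion. Let $w$ be a weight function on $\A$, and let
$\B\subseteq\A$ be a non-split expansion. Define a weight function on
$\B$ by $w_\B(S)=\sum_T[S:T]\,w(T)$, where $[S:T]$ is the multiplicity
of the simple object $T$ in $S$, computed in $\A$. We call $(\B,w_\B)$
a \emph{contraction} of $(\A,w)$. Two such pairs are \emph{equivalent}
if there is an equivalence of categories preserving the weights.

\begin{lem}\label{le:diamond}
Any two contractions $(\B_1,w_1)$ and $(\B_2,w_2)$ of $(\A,w)$ are
equivalent or have a common contraction.
\end{lem}
\begin{proof}
Let $S_\la,S_\rho$ be the simple objects attached to $\B_1$, and
$T_\la,T_\rho$ those attached to $\B_2$. If $S_\la\cong T_\la$ or
$S_\rho\cong T_\rho$, then $\B_1=\B_2$. We exclude this from now on.

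Suppose that $S_\la\cong T_\rho$ and $S_\rho\cong T_\la$. Then both
$\B_1={}^\perp S_\rho$ and $\B_2=T_\la^\perp$ identify with
$\A/\add S_\rho$. So the left adjoint of $\B_2\to\A$ restricts to an
equivalence $\B_1\to\B_2$. By (F2) it sends $\bar S$ to $\bar T$ and
fixes the other simple objects. Thus it preserves the weights.

In the remaining case, let $i\colon\B_1\to\A$ be the inclusion, and set
$U_\la=i_\la T_\la$ and $U_\rho=i_\rho T_\rho$. By (F2) these are
simple objects with the same endomorphism rings as $T_\la$ and
$T_\rho$. Adjunction shows that
$U_\la^\perp=\B_1\cap\B_2={}^\perp U_\rho$ in $\B_1$. We have
$iU_\la\cong T_\la$, unless $T_\la\cong S_\rho$, in which case $iU_\la$
has composition factors $T_\la$ and $S_\la$. In neither case is
$T_\rho$ a composition factor. Using (F3), we get
\begin{gather*}
\Ext^1_{\B_1}(U_\la,U_\la)\cong\Ext^1_\A(T_\la,iU_\la)=0,\\
\Hom_{\B_1}(U_\la,U_\rho)\cong\Hom_\A(iU_\la,T_\rho)=0.
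\end{gather*}
The other conditions for $U_\la$ to be localizable are inherited from
$T_\la$ by adjunction. Dually, $U_\rho$ is colocalizable. By (F1), the
inclusion $\B_1\cap\B_2\to\B_1$ is a non-split expansion. By symmetry,
so is $\B_1\cap\B_2\to\B_2$. Both induced weight functions equal
$S\mapsto\sum_T[S:T]\,w(T)$, with multiplicities computed in $\A$.
\end{proof}

\begin{thm}\label{th:unique}
Let $\B$ and $\B'$ be reduced, with weight functions $p$ and $p'$. Then
the categories $\B[p]$ and $\B'[p']$ are equivalent if and only if the
pairs $(\B,p)$ and $(\B',p')$ are equivalent.
\end{thm}
\begin{proof}
One direction is clear. For the other we use the standard confluence
argument, considering pairs up to equivalence. We claim that if
$(\B,p)$ arises from $(\A,w)$ by $n$ contractions, then it arises from
any contraction $(\B_2,w_2)$ of $(\A,w)$ by $n-1$ contractions. For
$n=0$ there is no contraction, since $\B$ is reduced. For $n>0$, let
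$(\B_1,w_1)$ be the first step. If it is equivalent to $(\B_2,w_2)$,
we are done. Otherwise the two have a common contraction by
Lemma~\ref{le:diamond}. By induction, $(\B,p)$ arises from this common
contraction in $n-2$ steps, and the claim follows.

Now let $\A=\B[p]\simeq\B'[p']$ and $w=1$. Both $(\B,p)$ and $(\B',p')$
arise from $(\A,w)$ by contractions, by Theorem~\ref{th:seq}. Repeated
use of the claim shows that $(\B,p)$ arises from $(\B',p')$ by
contractions. Since $\B'$ is reduced, the two pairs are equivalent.
\end{proof}

\section{Applications to coherent sheaves}\label{se:appl}

In this section $X$ is a noetherian scheme on which each coherent sheaf
is a quotient of a locally free sheaf of finite rank. This holds when
$X$ is quasi-projective over a field. For a coherent $\Oc_X$-algebra
$\La$, let $\coh\La$ be the category of coherent left $\La$-modules.

\subsection{Matrix algebras}

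Let $I\subseteq\La$ be a coherent two-sided ideal and $n\ge1$. As in
\cite{IL}, denote by $T_n(\La,I)\subseteq M_n(\La)$ the algebra of
matrices whose entries above the diagonal lie in $I$.

\begin{prop}\label{pr:matrix}
Let $\Ga=T_n(\La,I)$. The functor $i\colon\coh\La\to\coh\Ga$ sending
$N$ to the module of columns $N^n$ is the generalized expansion with
center $(\coh\La/I)^{[n-1]}$.
\end{prop}
\begin{proof}
Let $\epsilon_1,\dots,\epsilon_n$ be the diagonal idempotents. The
first column and the last row of $\Ga$ are those of $M_n(\La)$, so
\[\Ga\epsilon_1\otimes_\La N\cong iN\cong
\mathcal{H}om_\La(\epsilon_n\Ga,N).\]
Thus $i$ has the exact adjoints $i_\rho M=\epsilon_1M$ and
$i_\la M=\epsilon_nM$. It is fully faithful since $\epsilon_1iN=N$. The
kernel of $i_\la$ consists of the modules over
$\Ga/\Ga\epsilon_n\Ga$. This is the algebra of lower triangular
matrices of size $n-1$ over $\La/I$. Its modules are the sequences
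$\epsilon_1M\to\cdots\to\epsilon_{n-1}M$ in $\coh\La/I$, and $i_\rho$
takes the first term.

Each coherent $\Ga$-module is a quotient of $\Ga\otimes_{\Oc_X}V$ for a
locally free sheaf $V$ of finite rank. This is a submodule of
$M_n(\La)\otimes_{\Oc_X}V$, which lies in the essential image of $i$.
Now apply Corollary~\ref{co:subquot} and Theorem~\ref{th:main}.
\end{proof}

\subsection{Weighted schemes}

The simple objects of $\coh X$ are the residue fields $k(x)$ of the
closed points. Let $p$ be a weight function, and let $x_1,\dots,x_m$ be
the points of weight greater than one, with ideal sheaves
$\frm_1,\dots,\frm_m$. Set
\[\La_0=\Oc_X,\qquad\La_l=T_{p(x_l)}(\La_{l-1},\frm_l\La_{l-1}),
\qquad\coh(X,p)=\coh\La_m.\]

\begin{thm}\label{th:scheme}
The functor $\coh X\to\coh(X,p)$ is equivalent to
$\coh X\to(\coh X)[p]$. Thus the categories obtained from $\coh X$ by
finitely many non-split expansions are, up to equivalence, precisely
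the categories $\coh(X,p)$. The associated division rings are the
fields $k(x)$, each occurring $p(x)-1$ times. The category $\coh(X,p)$
determines the pair $(\coh X,p)$ up to equivalence.
\end{thm}
\begin{proof}
Away from $x_1,\dots,x_{l-1}$, the algebra $\La_{l-1}$ is a full matrix
algebra over $\Oc_X$. So $\La_{l-1}/\frm_l\La_{l-1}$ is a full matrix
algebra over $k(x_l)$. Its module category is $\add T$, where $T$ is
the image of $k(x_l)$ in $\coh\La_{l-1}$, and $T$ is simple. By
Proposition~\ref{pr:matrix}, the functor $\coh\La_{l-1}\to\coh\La_l$ is
the generalized expansion with center $(\add T)^{[p(x_l)-1]}$. By
Theorem~\ref{th:seq} it is a composite of non-split expansions. It
sends $T$ to an object of length $p(x_l)$ and preserves the simplicity
of all other simple objects. So the composite $\coh X\to\coh\La_m$
sends each $k(x)$ to an object of length $p(x)$. All assertions but the
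last now follow from Theorem~\ref{th:seq}.

Non-isomorphic simple sheaves have disjoint supports, so there are no
non-split extensions between them. Thus $\coh X$ is reduced by (F3),
and Theorem~\ref{th:unique} applies.
\end{proof}

\begin{rem}
Let $k$ be a field, and let $L_1,\dots,L_m$ be hyperplanes in general
position in $\bbP^d_k$ with weights $p_1,\dots,p_m$. Iyama and Lerner
\cite[Thm.~1.1]{IL} identify the coherent sheaves on the corresponding
Geigle--Lenzing projective space with the coherent modules over
$\bigotimes_lT_{p_l}(\Oc,\Oc(-L_l))$.

For $d=1$ this algebra is the algebra $\La_m$ above. So the
characterization in \cite[Thm.~4.2.1]{CK} is the special case of
Theorem~\ref{th:scheme} in which $X=\bbP^1_k$ and all associated
division rings equal $k$.

For arbitrary $d$, replace $\frm_l$ by the ideal of $L_l$ in the
definition of $\La_l$. Then Proposition~\ref{pr:matrix} characterizes
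the category of coherent sheaves on the Geigle--Lenzing projective
space. It is the category obtained from $\coh\bbP^d_k$ by $m$
generalized expansions, the $l$-th of which has center
$(\coh\La_{l-1}|_{L_l})^{[p_l-1]}$.
\end{rem}

\subsection{A characterization of weighted curves}

For curves, the factorization into expansions need not be assumed.

\begin{thm}\label{th:curve}
Let $X$ be a connected regular quasi-projective curve over a field $k$.
An abelian category $\A$ is equivalent to $\coh(X,p)$ for some weight
function $p$ if and only if there is a perfect embedding $\coh X\to\A$
such that the following conditions hold:
\begin{enumerate}
\item The category $\A$ is connected.
\item The category $\A$ is hereditary.
\item The group $K_0(\A)/K_0(\coh X)$ has finite rank.
\item The category $\A$ is noetherian.
\end{enumerate}
For $X=\bbP^1_k$, condition \textup{(3)} says that $K_0(\A)$ has finite
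rank.
\end{thm}
\begin{proof}
The category $\coh X$ is connected, noetherian and hereditary. Combine
Corollary~\ref{co:hered} and Theorem~\ref{th:scheme}.
\end{proof}

\begin{exm}
None of the four conditions can be omitted. Let $X=\bbP^1_k$, and let
$x$ be a rational point with ideal sheaf $\frm$. For each of the
following centers $(\C,\Phi)$, the category $\A(\Phi)$ violates the
condition with the same number and satisfies the other three.
\begin{enumerate}
\item The category $\mod k$ with $\Phi=0$. Here
$\A(\Phi)\simeq\coh X\amalg\mod k$.
\item The subcategory of sheaves annihilated by $\frm^2$. It is
equivalent to $\mod k[t]/(t^2)$, so it is not hereditary.
\item The subcategory of all semisimple sheaves of finite length. Its
Grothendieck group has infinite rank.
\item The category of linear maps $V_1\to V_2$, with $V_1$ of finite
and $V_2$ of at most countable dimension, and
$\Phi(V_1\to V_2)=V_1\otimes_kk(x)$. It is hereditary but not
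noetherian. Its tight objects are the surjective maps, and they are
injective. Its Grothendieck group is $\mathbb Z$, since every object
$0\to V_2$ has class zero.
\end{enumerate}
Conditions (2)--(4) are checked by Lemmas~\ref{le:K0} and \ref{le:pd}.
In the last three cases $\A(\Phi)$ is connected: a direct factor
complementary to the one containing $\coh X$ would be a direct factor
of $\C$ on which $\Phi$ vanishes, and there is no non-zero such factor.
\end{exm}

\end{document}
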